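# Open Quantum Systems at Any Temperature: How Far Is Equilibrium from the Gibbs State?

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical particle that interacts through central forces with a self-interacting bath is exactly Boltzmann distributed. Triana argued that the uncertainty principle forbids this in quantum mechanics, and that the spectrum of the bath controls the deviation. Here both statements are proved and made quantitative, for general confining potentials, anharmonic baths, any coupling strength and any positive temperature. The equilibrium state is never the Gibbs state. Its relative entropy to the Gibbs state is at most an explicit integral $g$ of the spectral density, and its trace distance is at most of order $g\ln^{3/2}(1/g)$ for small $g$, uniformly in the potential and the bath. For harmonic baths, the trace distance is bounded above and below by multiples of $\min(g,1)$, with constants independent of the bath.

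## Introduction

A nanoscale system in equilibrium with a bath is described by the reduced state $\rho_S$ of the total thermal state. In practice this is often replaced by the canonical state $\rho_{\rm can}\propto e^{-\beta H_S}$. One needs to know whether the replacement can be exact, and how large its error is.

Triana [1] and Pachón et al. [2] identified a class of models in which the error is purely quantum: a particle coupled by central forces to a self-interacting bath. They attributed the error to the relation $\Delta H_S\Delta V\ge\frac12|\langle[H_S,V]\rangle|$, and linked it to the bath spectrum by a perturbative calculation for a harmonic bath. However, $\langle[H_S,V]\rangle=\langle[H_S,H]\rangle=0$ in any stationary state of the total Hamiltonian $H$. That relation therefore cannot establish the conclusion, and a different argument is needed.

The state $\rho_S$ is known exactly for the damped oscillator [3]. Later work, reviewed in part in [4], gives weak-coupling, ultrastrong-coupling, high-temperature and local harmonic approximations [5–7]. It includes the ultrastrong limit for certain anharmonic baths [8]. An exact representation has recently been obtained for finite-dimensional systems in harmonic baths, together with a purity bound for a spin [9]. Rigorous error estimates are available for interactions of bounded norm [10] and for real-time evolution in Gaussian baths [11]. To our knowledge, no earlier result excludes the Gibbs state throughout the class of [1], or bounds the deviation in that class by the spectrum alone.

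Let the particle have mass $m$ and move in $d$ dimensions. Let $J$ be the spectral density of the force on it when it is held fixed, and put

$$
g=\frac{\hbar\beta}{\pi m}\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}\tanh\frac{\hbar\beta\omega}{4},
\qquad
\delta=\frac12\|\rho_S-\rho_{\rm can}\|_1 . \tag{1}
$$

We prove the following.

1. For every bath, the relative entropy obeys $D(\rho_S\|\rho_{\rm can})\le g$. The coefficient is optimal within a factor of two.
2. For every bath, $\delta>0$. Under a fourth-moment condition, $\delta\ge cg$.
3. For every bath with $g\le1/e$, $\ \delta\le1800\,d^2g\ln^{3/2}(1/g)$.
4. For every harmonic bath, $c\min(g,1)\le\delta\le2.1\,g$, where $c>0$ depends only on the isolated particle and the temperature.

Chapter 1 derives the thermodynamic bounds on which these results rest. Chapter 2 turns them into bounds on $\delta$. Two analytic estimates are left to the appendices.

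# 1. Thermal Equilibrium

## 1.1 The Classical Equilibrium State

Consider a particle with position $q\in\mathbb R^d$ and $N\ge1$ bath particles, with Hamiltonian $H=H_S+H_c$, where

$$
H_S=\frac{p^2}{2m}+U(q),\qquad
H_c=\sum_{j=1}^N\frac{P_j^2}{2m_j}+W(Q_1-q,\dots,Q_N-q). \tag{2}
$$

In the notation of [1], $H_c=H_B+V$ and $W$ is a sum of pair potentials. We do not need the pair form.

We assume that $U\ge0$ is continuous, and that $W$ is continuous with values in $[0,\infty]$ and finite almost everywhere. Singular repulsive cores are thus allowed. We also assume that $e^{-sU}$ and $e^{-sW}$ are integrable for every $s>0$, so that the partition functions exist.

Classically, the shift $Q_j\to Q_j+q$ removes $q$ from the bath integral. The particle is then Boltzmann distributed at any coupling strength, as observed in [1].

## 1.2 The Quantum Equilibrium State

From now on we use units $\hbar=\beta=m=1$ and define Hamiltonians as sums of quadratic forms. Write

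$$
\rho=e^{-H}/Z,\qquad \rho_S={\rm tr}_B\,\rho,\qquad \rho_{\rm can}=e^{-H_S}/Z_S .
$$

With the particle clamped at $q$, the bath Hamiltonian is $H_c(q)=e^{-iq\cdot P}H_c(0)e^{iq\cdot P}$, where $P=\sum_jP_j$. Its partition function $Z_B$ is independent of $q$. Let $\eta(q)=e^{-H_c(q)}/Z_B$, and let $\eta=e^{-H_c}/Z_B$ be the corresponding operator on the full space. The quantum form of the classical cancellation is

$$
{\rm tr}_B\,\eta=1 . \tag{3}
$$

Unlike its classical counterpart, $\eta$ does not commute with $H_S$. To measure the effect, consider the overlap of displaced bath states,

$$
{\rm tr}_B\big[\eta(0)^{1/2}\eta(x)^{1/2}\big]=\int e^{ik\cdot x}\,d\mu_B(k). \tag{4}
$$

Here $\mu_B$ is the spectral measure of translations acting on the Hilbert–Schmidt unit vector $\eta(0)^{1/2}$. It is a probability measure, and it is symmetric because the overlap is real. Define

$$
g=\frac12\int|k|^2d\mu_B=\frac12\sum_{i=1}^d\big\|[P^{(i)},\eta(0)^{1/2}]\big\|_2^2 . \tag{5}
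$$

This is the Wigner–Yanase skew information [12] of the bath momentum, summed over its components. It is finite because the bath has finite kinetic energy. Section 2.2 shows that it equals (1).

Finally, let $T_kX=e^{ik\cdot q}Xe^{-ik\cdot q}$ be a momentum kick, and let $\mathcal N=\int T_k\,d\mu_B(k)$. By symmetry of $\mu_B$, the channel $\mathcal N$ is its own adjoint, and $\mathcal NH_S=H_S+g$ as quadratic forms.

## 1.3 Thermodynamic Bounds Without Perturbation Theory

We use three standard facts, with $S$ the von Neumann entropy.

* **Gibbs principle.** $\ln{\rm Tr}\,e^{-G}=\sup_\sigma[S(\sigma)-{\rm Tr}\,\sigma G]$ over states of finite energy. States of finite rank suffice.
* **Golden–Thompson inequality** [13]. For self-adjoint $G_1,G_2$ bounded below, and for $s=1$ or $s=\frac12$, their form sum obeys

$$
{\rm Tr}\,e^{-(G_1+G_2)}\le{\rm Tr}\big(e^{-sG_1/2}e^{-sG_2}e^{-sG_1/2}\big)^{1/s}. \tag{6}
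$$

* **Monotonicity** [14]. Quantum channels do not increase relative entropy.

For a bounded self-adjoint operator $O$ of the particle, put

$$
\mathcal Z[O]={\rm Tr}\,e^{-H+O}/Z_B,\qquad \mathcal Z_S[O]={\rm tr}\,e^{-H_S+O}.
$$

Equations (3) and (6), with $s=1$, give $\mathcal Z[O]\le\mathcal Z_S[O]$.

For a lower bound we use the map $\mathcal R\sigma=\eta^{1/2}(\sigma\otimes1)\eta^{1/2}$, which has the form of Petz's recovery map [15]. It is a channel by (3), and (4) gives ${\rm tr}_B\mathcal R\sigma=\mathcal N\sigma$.

Let $\sigma$ have finite rank and finite energy, and let $\Pi$ project on its support. Then $\mathcal R\sigma$ has finite energy and hence finite entropy. Since $\mathcal R\Pi\le\eta$ and the logarithm is operator monotone,

$$
-S(\sigma)=D(\sigma\|\Pi)\ge D(\mathcal R\sigma\|\mathcal R\Pi)
\ge-S(\mathcal R\sigma)+{\rm Tr}[(\mathcal R\sigma)H_c]+\ln Z_B .
$$

Using $\mathcal R\sigma$ as a trial state therefore gives

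$$
\ln\mathcal Z[O]\ge S(\sigma)-{\rm tr}\,\sigma(H_S+g-\mathcal NO).
$$

Taking the supremum over $\sigma$, we obtain

$$
\boxed{\,e^{-g}\,\mathcal Z_S[\mathcal NO]\le\mathcal Z[O]\le\mathcal Z_S[O]\,} \tag{7}
$$

This has the form of a Berezin–Lieb inequality [16]. At $O=0$ it is a positive-temperature analogue of the Brattsev–Epstein bounds on molecular ground-state energies [17]. In particular, the excess free energy $\phi=\ln(Z_SZ_B/Z)$ lies in $[0,g]$.

To pass from the free energy to the state, we combine the Gibbs principle with (6), as Frank and Lieb did for entropic uncertainty relations [18]. Take $G$ to be the form sum $H_c-\ln\rho_S$. It is densely defined, because $S(\rho_S)<\infty$ and so its form domain contains every eigenvector of $H$. Then

$$
S(\rho)-{\rm Tr}\,\rho H_c-S(\rho_S)\le\ln{\rm Tr}\,e^{-G}\le\ln{\rm Tr}\big(\rho_S^{1/2}e^{-H_c}\rho_S^{1/2}\big)=\ln Z_B .
$$

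Now insert $S(\rho)={\rm Tr}\,\rho H+\ln Z$ and use $D(\rho_S\|\rho_{\rm can})={\rm tr}\,\rho_SH_S-S(\rho_S)+\ln Z_S$.

**Result 1.** *For every potential and bath in (2),*

$$
D(\rho_S\|\rho_{\rm can})\le\phi\le g . \tag{8}
$$

# 2. Influence of the Bath Spectrum

This chapter first shows that $\delta$ cannot vanish. It then expresses $g$ through the spectral density and determines the size of $\delta$.

## 2.1 Role of the Uncertainty Principle

Let $\mu_S$ be the distribution of $x=q-q'$ under the probability density $|\rho_{\rm can}^{1/2}(q,q')|^2$. It describes the spatial coherence of the isolated particle. By the Feynman–Kac formula it has a strictly positive density. Evaluating (6) with $s=\frac12$ in the position representation gives

$$
e^{-\phi}\le\int d\mu_S(x)\,{\rm tr}_B\big[\eta(0)^{1/2}\eta(x)^{1/2}\big].
$$

Hence

$$
\phi\ge\chi:=\iint\big[1-\cos(k\cdot x)\big]\,d\mu_S(x)\,d\mu_B(k)>0 . \tag{9}
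$$

Positivity is strict because a normalized bath state is not invariant under any nonzero translation, so the overlap (4) is less than one for $x\ne0$.

Equation (9) replaces the vanishing commutator of [1]. A trapped particle has a nonzero coherence length, and the bath partly resolves it.

A shift in free energy does not by itself imply a different state, since it might only change the normalization. To exclude this, we compare with an auxiliary Hamiltonian whose low-lying levels are nearly degenerate, and for which the shift is almost absent. For $a>0$, let

$$
R=(H_S+a)^{-1},\qquad O_a=-a^2R,\qquad
\sigma_a\propto e^{-H_S+O_a}\propto e^{-H_S^2/(H_S+a)} .
$$

Write $\langle\cdot\rangle_a$ for averages in $\sigma_a$, and $E_a=\langle H_S\rangle_a$. Then

$$
E_a\to\infty,\qquad E_a/a\to0\qquad(a\to\infty). \tag{10}
$$

The first limit holds because the unnormalized weight of each of the infinitely many levels tends to one. For the second, fix $\theta>0$. A level $E\ge\theta a$ has weight at most $e^{-\theta E/(1+\theta)}$, and the normalization is bounded below. Since ${\rm tr}\,e^{-sH_S}<\infty$ for all $s>0$, we get $E_a\le\theta a+o(1)$.

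The lower bound in (7), with $\sigma_a$ as trial state, gives $\mathcal Z[O_a]\ge e^{-\epsilon_a}\mathcal Z_S[O_a]$, where

$$
\epsilon_a=\int b(k)\,d\mu_B(k),\qquad b(k)=\tfrac12|k|^2+a^2\langle R_k-R\rangle_a,\qquad R_k=T_kR .
$$

Here $R_k=(H_S+X+a)^{-1}$ with $X=-k\cdot p+\frac12|k|^2$. The resolvent identity reads

$$
R_k-R=-RXR+(XR)^\dagger R_k\,XR .
$$

Only the even part of $b$ contributes to $\epsilon_a$. Using $R_k\le1/a$, $\ p^2\le2H_S$ and $1-a^2R^2\le2H_S/a$, we find

$$
b_{\rm even}(k)\le\frac{|k|^2}{2}\langle1-a^2R^2\rangle_a
+a\Big\langle R\Big[(k\cdot p)^2+\frac{|k|^4}{4}\Big]R\Big\rangle_a
\le\frac{3|k|^2E_a+|k|^4/4}{a}.
$$

We use this for $|k|^2\le E_a$. For $|k|^2>E_a$, the inequality $a^2(R_k-R)\le a-a^2R\le H_S$ gives $b(k)\le\frac32|k|^2$. Thus

$$
\epsilon_a\le\bar\epsilon_a:=\frac{7gE_a}{a}+\frac32\int_{|k|^2>E_a}|k|^2\,d\mu_B , \tag{11}
$$

and $\bar\epsilon_a\to0$ by (10).

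Now apply (6) to $H$ and $-O_a$. Because $O_a$ commutes with $H_S$,

$$
{\rm tr}\,\rho_Se^{O_a}\ge\frac{\mathcal Z[O_a]}{\mathcal Z[0]}\ge e^{\phi-\bar\epsilon_a}\,{\rm tr}\,\rho_{\rm can}e^{O_a}.
$$

Since $e^{-a}\le e^{O_a}\le1$, for all sufficiently large $a$ we have

$$
\delta\ge{\rm tr}\big[(\rho_S-\rho_{\rm can})e^{O_a}\big]\ge e^{-a}(\chi-\bar\epsilon_a)>0 . \tag{12}
$$

This bound is linear in $g$ over all baths that satisfy, for a fixed $r>0$,

$$
\int|k|^4d\mu_B\le r\int|k|^2d\mu_B . \tag{13}
$$

Indeed, (13) gives $\bar\epsilon_a\le g\,(7E_a/a+3r/E_a)$ and $\int_{|k|^2\le2r}|k|^2d\mu_B\ge g$. Since $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$,

$$
\chi\ge c_1g,\qquad
c_1=\frac2{\pi^2}\min_{|n|=1}\int_{|x|\le\pi/\sqrt{2r}}(n\cdot x)^2\,d\mu_S(x)>0 .
$$

Choose $a$ with $7E_a/a+3r/E_a\le c_1/2$, and set $c=\frac12c_1e^{-a}$.

**Result 2.** *For every potential, bath and positive temperature, $\rho_S\ne\rho_{\rm can}$. The two states already differ in the distribution of $H_S$. Under (13), $\delta\ge cg$, where $c>0$ depends only on $r$, the isolated particle and the temperature.*

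## 2.2 Effective Coupling to a General Bath

Let $\varepsilon_n$ and $w_n$ be the levels and Boltzmann weights of $H_c(0)$. The force on the clamped particle is $F=-\dot P$, so that $|F_{nn'}|=|\varepsilon_n-\varepsilon_{n'}|\,|P_{nn'}|$. For $\omega>0$ its spectral density, summed over components, is

$$
J(\omega)=\pi\sum_{n,n'}(w_n-w_{n'})\,|F_{nn'}|^2\,\delta(\omega-\varepsilon_{n'}+\varepsilon_n).
$$

For an anharmonic bath it depends on temperature. In the same basis, (5) becomes

$$
g=\sum_{\varepsilon_{n'}>\varepsilon_n}|P_{nn'}|^2(\sqrt{w_n}-\sqrt{w_{n'}})^2 .
$$

With $\omega=\varepsilon_{n'}-\varepsilon_n$, the last factor equals $(w_n-w_{n'})\tanh(\omega/4)$. This proves (1). It is an instance of the known relation between skew information and linear response [19].

The effective coupling of [1] is $\tilde\gamma(z)=\frac2\pi\int_0^\infty\frac{J(\omega)}{\omega}\frac{z\,d\omega}{\omega^2+z^2}$, evaluated at the Matsubara frequencies $\nu_l=l\Omega$, where $\Omega=2\pi/\hbar\beta$. The partial-fraction expansion of $\tanh$ shows which combination of these values matters:

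$$
g=4\sum_{l=1,3,5,\dots}\frac{\tilde\gamma(\nu_l)}{\nu_l}. \tag{14}
$$

Result 1 and Pinsker's inequality give $\delta\le\sqrt{g/2}$, which does not match the linear lower bound. However, (7) holds for every source $O$, and both partition functions are analytic in the source. Appendix B uses this to recover the correct power.

**Result 3.** *For every potential and bath with $g\le1/e$,*

$$
\delta\le1800\,d^2\,g\,\ln^{3/2}(1/g). \tag{15}
$$

Thus the two-point force spectrum bounds the deviation, whatever the higher correlation functions of the bath may be.

## 2.3 Effective Coupling to a Harmonic Bath

We now take the Ullersma–Caldeira–Leggett bath, $W=\frac12\sum_jm_j\omega_j^2|Q_j-q|^2$, and leave $U$ arbitrary. Then $J(\omega)=\frac{\pi d}2\sum_jm_j\omega_j^3\delta(\omega-\omega_j)$, and

$$
g=4d\sum_{l=1,3,\dots}y_l,\qquad y_l=\sum_j\frac{m_j\omega_j^2}{\omega_j^2+\nu_l^2}.
$$

The measure $\mu_B$ is a centered Gaussian, so (13) holds for any $r\ge6g$.

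### 2.3.1 Strong effective coupling

Let $p_1$ be one component of $p$. The trace ${\rm Tr}(e^{ixp_1}e^{-H})$ is an integral over paths on $[0,1]$ for which $q_1$ changes by $x$ and all other coordinates are periodic. We close these paths by a deterministic shift, as in the displaced-path method [20].

Shift by $x$ times a path $(f,f_1,\dots,f_N)$, directed along the first axis, that minimizes the $U=0$ action subject to $f(1)-f(0)=1$ with periodic $f_j$. Let $v_l$ be the Fourier coefficients of $\dot f$. Then $v_0=1$, and $f$ has coefficients $(v_l-1)/i\nu_l$ for $l\neq0$. Minimizing first over the $f_j$ leaves

$$
\frac12+\frac12\sum_{l\ne0}\big(|v_l|^2+y_l|v_l-1|^2\big).
$$

Its minimum is $\Lambda/2$, where

$$
\Lambda=1+2\sum_{l\ge1}\frac{y_l}{1+y_l}.
$$

The minimizer solves linear equations of motion and is smooth on $[0,1]$. By stationarity, its cross term with every periodic path vanishes. Hence

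$$
{\rm Tr}(e^{ixp_1}e^{-H})=e^{-\Lambda x^2/2}\;{\rm Tr}\,\mathcal T e^{-\int_0^1H_\tau d\tau},
$$

where $\mathcal T$ is time ordering and $H_\tau$ is $H$ with $U$ translated by $xf(\tau)$.

Each $H_\tau$ is unitarily equivalent to $H$. Hölder's inequality therefore bounds the last trace by $Z$ when $f$ is replaced by a step function. Fatou's lemma in the path integral extends the bound to $f$ itself. So

$$
0\le{\rm tr}\,\rho_Se^{ixp_1}\le e^{-\Lambda x^2/2}.
$$

Averaging over a Gaussian $x$ of variance $1/s$ gives ${\rm tr}\,\rho_Se^{-p_1^2/2s}\le\sqrt{s/\Lambda}$. In the canonical state the same observable has mean at least $1-\Lambda_0/2s$, where $\Lambda_0={\rm tr}\,\rho_{\rm can}p_1^2$. Taking $s=\Lambda_0^{2/3}\Lambda^{1/3}$ gives the first of the two bounds

$$
\delta\ge1-\frac32\Big(\frac{\Lambda_0}{\Lambda}\Big)^{1/3},\qquad \Lambda^3\ge\frac{g}{4d}. \tag{16}
$$

For the second, note that $y_1/l^2\le y_l\le y_1$. The left inequality gives $\Lambda\ge1+\lfloor\sqrt{y_1}\rfloor$, so $1+y_1\le2\Lambda^2$. The right one then gives $\Lambda\ge\Lambda^{-2}\sum_{l\ge1}y_l\ge g/(4d\Lambda^2)$. Therefore $\delta\to1$ as $g\to\infty$, for a fixed particle and temperature.

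This regime also tests Result 1. Take $d=1$, $U=\frac12\omega_0^2q^2$, and one bath oscillator with $m_1=2g_0/\omega_1$. The reduced state is Gaussian, with [3]

$$
\langle q^2\rangle=\sum_{l\in\mathbb Z}\frac1{\omega_0^2+\nu_l^2(1+y_l)},\qquad
\langle p^2\rangle-\omega_0^2\langle q^2\rangle=\sum_{l\in\mathbb Z}\frac{\nu_l^2y_l}{\omega_0^2+\nu_l^2(1+y_l)} .
$$

As $\omega_1\to\infty$, we have $g\to g_0$, $\ \sup_ly_l\to0$ and $\sum_{l\in\mathbb Z}y_l\to g_0$. So $\langle q^2\rangle$ tends to its canonical value, while $\langle p^2\rangle$ exceeds its canonical value by $g_0$. The energy rises by $g_0/2$, and for large $g_0$ the entropy rises by only $O(\ln g_0)$. Thus $D=g_0/2-O(\ln g_0)$, and the coefficient of $g$ in (8) cannot be lowered below $\frac12$.

### 2.3.2 Weak effective coupling

For harmonic baths the logarithm in (15) can be removed. Let $\Theta(q,x)$ be the bath-operator-valued kernel of $e^{-H/2}/\sqrt{Z_B}$, and define

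$$
A(q,x)={\rm tr}_B\big[\eta(x)^{1/2}\Theta(q,x)\big],\qquad A_0=e^{-H_S/2},\qquad C=A_0-A .
$$

For any wave function $\psi$, the Cauchy–Schwarz inequality at each $x$ gives

$$
\frac{\langle\psi|{\rm tr}_Be^{-H}|\psi\rangle}{Z_B}
=\int dx\,\Big\|\int dq\,\bar\psi(q)\Theta(q,x)\Big\|_2^2\ge\|A^\dagger\psi\|^2 .
$$

Since $\phi\ge0$, it follows that

$$
Z_S\,\rho_S\ge AA^\dagger\ge A_0^2-A_0C^\dagger-CA_0 .
$$

The distance $\delta$ is the maximum of ${\rm tr}\,\Pi(\rho_{\rm can}-\rho_S)$ over projectors $\Pi$. Hence $\delta\le2\|C\|_2/\sqrt{Z_S}$.

Let $\mathbb E$ denote the normalized integral over closed paths of the isolated particle. Under it, the pair $(q(0),q(\frac12))$ has density $A_0(q,x)^2/Z_S$. Put $\hat\tau=\min(\tau,\frac12)$. The kernel $A$ describes a particle that moves until time $\frac12$ and is then clamped. The harmonic influence functional [3] therefore gives

$$
A(q,x)=A_0(q,x)\,\mathbb E\big[e^{-\Phi}\,\big|\,q(0)=q,\ q(\tfrac12)=x\big],
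$$

where

$$
\Phi=\frac1{4d}\int_0^1\!\!\int_0^1K(\tau-\tau')\,|q(\hat\tau)-q(\hat\tau')|^2\,d\tau\,d\tau',
\qquad
K(\tau)=\int_0^\infty\frac{d\omega}\pi J(\omega)\frac{\cosh\omega(\frac12-|\tau|)}{\sinh(\omega/2)} .
$$

Because $0\le1-e^{-\Phi}\le\Phi$, we obtain $\delta\le2(\mathbb E\,\Phi^2)^{1/2}$.

Appendix A shows that, whatever the potential, each component satisfies

$$
\big(\mathbb E\,[q_i(\tau)-q_i(\tau')]^4\big)^{1/2}\le\kappa\,|\tau-\tau'|,\qquad\kappa=\sqrt{32}/e<2.1 . \tag{17}
$$

Apply Minkowski's inequality to $\Phi$, and write $|\hat\tau-\hat\tau'|=\int_0^{1/2}|1_{\tau<s}-1_{\tau'<s}|\,ds$. This gives

$$
\begin{aligned}
\delta&\le\kappa\int_0^{1/2}\!ds\int_0^s\!d\tau'\int_s^1\!d\tau\,K(\tau-\tau')\\
&=2\kappa\int_0^{1/2}\!ds\int_0^\infty\frac{d\omega}{\pi}\frac{J(\omega)}{\omega^2}\,
\frac{\cosh(\omega/2)-\cosh\omega(\frac12-s)}{\sinh(\omega/2)}\le\kappa g ,
\end{aligned}
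$$

since the last fraction is at most $\tanh(\omega/4)$.

To join the two regimes, let $g_*=4d(27\Lambda_0)^3$. For $g\ge g_*$, (16) gives $\delta\ge\frac12$. For $g\le g_*$, Result 2 applies with $r=6g_*$.

**Result 4.** *For every potential and every harmonic bath,*

$$
c\,\min(g,1)\le\delta\le2.1\,g , \tag{18}
$$

*where $c>0$ depends only on the isolated particle and the temperature. With these fixed, $\rho_S\to\rho_{\rm can}$ along a sequence of harmonic baths if and only if $g\to0$.*

No constant involves $N$, so (18) survives any continuum limit in which $g$ and $\rho_S$ converge. For the Drude model of [1], with $d=1$ and $\tilde\gamma(z)=\gamma/(1+z/\omega_D)$, the sum (14) is

$$
g=\frac{\hbar\beta\gamma}{\pi}\Big[\psi\Big(\frac12+\frac{\omega_D}{2\Omega}\Big)-\psi\Big(\frac12\Big)\Big]
\simeq
\begin{cases}
\hbar^2\beta^2\gamma\omega_D/8, & \omega_D\ll\Omega,\\[2pt]
(\hbar\beta\gamma/\pi)\ln(\omega_D/\Omega), & \omega_D\gg\Omega,
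\end{cases}
$$

where $\psi$ is the digamma function. In particular, removing the cutoff drives $\delta$ to one at any fixed $\gamma>0$ and any fixed temperature.

# Conclusions and Discussion

The contrast between classical and quantum equilibrium proposed in [1] holds throughout the class (2), and its size is controlled by the single number $g$. The upper bounds need no information about the potential, the number of bath particles or the anharmonicity of the bath. A measured force spectrum is therefore enough to certify a Gibbs approximation. For harmonic baths, smallness of $g$ is also necessary.

Some limitations remain. We do not know whether the logarithm in (15) is needed for anharmonic baths. The constant in (15) is not optimized, and the constant $c$ can be very small. At fixed coupling, $g$ grows as the temperature falls, so the upper bounds say nothing at zero temperature. The cooling protocols of [1] are not treated here.

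# Appendix A. Complex Momentum Kicks

Let $G$ be $H$ or $H_S$. Following Combes and Thomas [21], define

$$
G(k)=G-k\cdot p+\tfrac12k\cdot k,\qquad k\in\mathbb C^d .
$$

For real $k$ this is $T_kG$. Since $p^2\le2G$, the operator $p$ is $G$-bounded with relative bound zero. Hence $e^{-tG(k)}$ is entire in $k$.

For $k=u+iv$, Trotter's formula gives the strong limit

$$
e^{-tG(k)}=e^{t|v|^2/2}\lim_{n\to\infty}\big(e^{-tG(u)/n}\,e^{itv\cdot(p-u)/n}\big)^n .
$$

The second factor in the bracket is unitary. Hölder's inequality and lower semicontinuity of Schatten norms give

$$
\|e^{-tG(k)}\|_{1/t}\le e^{t|{\rm Im}\,k|^2/2}\,({\rm Tr}\,e^{-G})^t,\qquad0<t\le1 . \tag{A1}
$$

This has two consequences. In both, analyticity of the traces follows from finite-rank approximation and Vitali's theorem.

First, for $\|O\|\le1$, the function ${\rm tr}[O\,T_k(\rho_S-\rho_{\rm can})]$ extends to an entire function of $k$, with

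$$
\big|{\rm tr}[O\,T_k(\rho_S-\rho_{\rm can})]\big|\le2e^{|{\rm Im}\,k|^2/2}. \tag{A2}
$$

Second, the characteristic function of $q(t)-q(0)$ under $\mathbb E$ is ${\rm tr}[e^{-tH_S(k)}e^{-(1-t)H_S}]/Z_S$. It is entire, and by (A1) and Hölder's inequality it is bounded by $e^{t|{\rm Im}\,k|^2/2}$. Each component $Y$ of $q(t)-q(0)$ therefore obeys the Gaussian domination bound $\mathbb E\cosh(\alpha Y)\le e^{\alpha^2t/2}$.

Now use $u^4\le2(4/e)^4\cosh u$ with $u=\alpha Y$ and $\alpha^2=4/t$. This gives $\mathbb E\,Y^4\le32t^2/e^2$. The closed-path measure is invariant under time translations, so (17) follows.

# Appendix B. The Bound for Anharmonic Baths

Let $g\le1/e$ and $\ell=\ln(1/g)\ge1$.

**Interpolation.** Suppose $f$ is entire, with $|f(x+iy)|\le Me^{by^2}$ everywhere and $|f(x)|\le Mg$ on the real axis. On the lines $|y|=\sqrt{\ell/b}$ we have $|f|\le M/g$. The three-lines theorem, applied above and below the real axis, gives $|f|\le Mg\,e^{2|y|\sqrt{b\ell}}$ between these lines. Cauchy's estimate on the circle of radius $(4b\ell)^{-1/2}$ then yields

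$$
|f^{(n)}(0)|\le e\,n!\,Mg\,(4b\ell)^{n/2}. \tag{B1}
$$

**Smoothing.** Fix a self-adjoint $O$ with $\|O\|\le1$. Let $\varphi(\xi)=\prod_{i=1}^d(1-|\xi_i|)_+$, and for real $w$ put

$$
O_w=\int\varphi(\xi)\,T_{w\xi}O\,d\xi,\qquad \Psi(w)={\rm tr}\,O_w(\rho_S-\rho_{\rm can}).
$$

Every second partial derivative of $\varphi$ is a measure of total variation $4$. So for $w\ne0$,

$$
\|(T_k+T_{-k}-2)O_w\|\le4d|k|^2/w^2 .
$$

Integrating against the symmetric measure $\mu_B$ gives $\|\mathcal NO_w-O_w\|\le4dg/w^2$.

**Interpolation in the source.** Let $L=1+4d/w^2$ and

$$
u(\lambda)=\frac{\mathcal Z[\lambda O_w]-\mathcal Z_S[\lambda O_w]}{Z_S}.
$$

The Dyson series and Hölder's inequality show that $u$ is entire, with $|u(\lambda)|\le2e^{|\lambda|}$. For real $\lambda$, (7) gives

$$
|u(\lambda)|\le e^{|\lambda|}\,g\,(1+4d|\lambda|/w^2)\le Lg\,e^{2|\lambda|}.
$$

Thus (B1) applies to $e^{-\lambda^2}u(\lambda)$ with $M=4L$ and $b=2$, and gives $|u'(0)|\le31Lg\sqrt\ell$. On the other hand,

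$$
u'(0)=e^{-\phi}\,{\rm tr}\,O_w\rho_S-{\rm tr}\,O_w\rho_{\rm can},
$$

and $0\le\phi\le g$. Hence

$$
|\Psi(w)|\le32\,(1+4d/w^2)\,g\sqrt\ell . \tag{B2}
$$

**Removal of the smoothing.** Since $|\xi|^2\le d$ on the support of $\varphi$, (A2) shows that $\Psi$ extends to an entire function with $|\Psi(x+iy)|\le2e^{dy^2/2}$.

Let $f(w)=w^2e^{-w^2}\Psi(w)$. Then $|f(x+iy)|\le2e^{(2+d/2)y^2}$, and (B2) gives $|f(x)|\le128\,d\,g\sqrt\ell$ on the real axis. Apply (B1) with $n=2$, $M=128\,d\sqrt\ell$ and $b=5d/2$. Since $f''(0)=2\Psi(0)$,

$$
|{\rm tr}\,O(\rho_S-\rho_{\rm can})|\le1280\,e\,d^2g\,\ell^{3/2}.
$$

The supremum of the left side over $O$ is $2\delta$, and $640e<1800$. This proves (15).
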